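\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\EE{\mathcal E}
\def\GG{\mathcal G}
\def\TT{\mathcal T}
\def\eps{\varepsilon}
\def\wh{\widehat}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf Uniqueness of the stationary distribution and convergence to equilibrium for self-repelling Brownian polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The self-repelling Brownian polymer in $\R^d$ is a diffusion whose inert drift is an entire vector field. Seen from the particle, this field has a Gaussian stationary distribution $\pi$. We show that time averages of the field converge to $\pi$, from the empty initial profile and from a large class of other deterministic profiles, whenever the volume visited by the particle grows sublinearly in time. For the empty profile and an interaction of finite range, this condition is also necessary. We deduce convergence in confining landscapes and on large tori, in every dimension and at every interaction strength. For interactions with positive Fourier transform, we prove that no stationary distribution other than $\pi$ has sublinear range, under a moment condition. In one dimension, $\pi$ is thus the only one with zero speed, and the zero speed conjecture of Durrett and Rogers is equivalent to convergence to $\pi$. We do not prove that conjecture.
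\end{abstract}

\section{Introduction}

Bass, Burdzy, Chen and Hairer \cite{BBCH} studied diffusions in a bounded domain that accumulate a drift vector along their paths. They found that this inert drift is Gaussian in equilibrium, and they proved uniqueness of the stationary distribution in the main cases. Here we take up uniqueness, and convergence from a deterministic starting point, when the domain is all of $\R^d$ and the inert drift has infinitely many components.

The model is the Brownian polymer of Durrett and Rogers \cite{DR}, a continuous version of the ``true'' self-avoiding walk of \cite{APP}. Throughout, $V\ne0$ is a real even Schwartz function on $\R^d$ with
$$\wh V(k):=\int e^{-ik\cdot x}V(x)\,dx\ge0,$$
and $f=-\nabla V$. Given a smooth initial profile $h_0:\R^d\to\R$ and a Brownian motion $B$, consider
\begin{equation}\label{sde}
\begin{cases}
dX_t=dB_t+F_t(X_t)\,dt, & X_0=0,\\
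dF_t(x)=f(x-X_t)\,dt, & F_0=-\nabla h_0.
\end{cases}
\end{equation}
Thus $F_t=-\nabla(h_0+V*\ell_t)$, where $\ell_t$ is the occupation measure of $X$ up to time $t$. The original model has the \emph{empty profile} $h_0=0$.

Write $\tau_yF=F(y+\cdot)$. The field seen from the particle, $\eta_t=\tau_{X_t}F_t$, is a Markov process in the space $\Omega$ of smooth gradient vector fields. Let $\pi$ be the centered Gaussian measure on $\Omega$ with covariance
\begin{equation}\label{pi}
\int\eta_i(x)\eta_j(y)\,\pi(d\eta)=\frac1{(2\pi)^d}\int\frac{k_ik_j}{|k|^2}\,\wh V(k)\,e^{ik\cdot(x-y)}\,dk .
\end{equation}
This is the law of the gradient of a smoothed Gaussian free field, and $\int|\eta(0)|^2d\pi=V(0)$. It is stationary for $\eta_t$; see \cite{TTV} for $d=1$, \cite{TV} for $d=2$ and \cite{HTV} for $d\ge3$.

The limit theorems of these papers, and those of \cite{CG}, assume that $\eta_0$ is drawn from $\pi$. They do not say whether the polymer ever gets there from the empty profile, or which other stationary distributions exist. Some restriction is necessary. Adding a constant $v\ne0$ to the field produces a stationary distribution with speed $v$ \cite{TTV}, and in $d\ge3$ the empty profile is expected to lead to a limit different from $\pi$ \cite{HTV}. In both situations the particle keeps finding new territory at a positive rate. Our main result is that nothing else can go wrong.

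Let $R_T$ be the number of cubes $Q_z=z+[-\frac12,\frac12)^d$, $z\in\Z^d$, visited by time $T$. We say that a trajectory \emph{equilibrates} if
\begin{equation}\label{equil}
\lim_{T\to\infty}\frac1T\int_0^T\varphi\big(\eta_t(x_1),\dots,\eta_t(x_m)\big)\,dt=\int\varphi\big(\eta(x_1),\dots,\eta(x_m)\big)\,\pi(d\eta)
\end{equation}
for all $m$, all $x_1,\dots,x_m\in\mathbb Q^d$ and all bounded continuous $\varphi$. We prove that the polymer started from the empty profile almost surely equilibrates on the event $\{R_T/T\to0\}$. If $d=1$ or $V$ has compact support, it almost surely equilibrates only on that event. No smallness of $V$ is needed.

The irreducibility arguments of \cite{BBCH} are not available here, since the field far from the particle remembers its initial value. We count states instead. If $R_T=o(T)$, then $F_T$ can be specified along the path, to any fixed accuracy, with $o(T)$ bits. Given $F_T$, the whole history of the field can be read off the path backwards in time. The path law can therefore be compared with laws of backward diffusions at a cost $e^{o(T)}$.

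Section \ref{s:rev} contains this comparison for finitely many inert variables. In Section \ref{s:trans} we add the count, and obtain an inequality which forces time averages of $\eta_t$ to be asymptotically invariant under spatial translations. Section \ref{s:ident} identifies the limit. Translation invariance and stationarity give a Gaussian integration by parts formula, and a sharp bound on the mean square drift leaves no room for any other component of the field.

The convergence theorems are in Section \ref{s:conv}. Theorem \ref{T:main} says that it is exponentially unlikely to have a small range without being close to equilibrium. Theorem \ref{T:as} gives the almost sure statements above. It also shows that profiles growing like $|x|^\gamma$, $1<\gamma<2$, always equilibrate if $\wh V>0$. By Theorem \ref{T:torus}, on a large torus the empty profile reaches local equilibrium as soon as the time is much larger than the volume.

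Section \ref{s:uniq} deals with uniqueness. If $\wh V>0$, every stationary distribution with polynomially bounded moments and sublinear range equals $\pi$ (Theorem \ref{T:uniq}). On the line, every other ergodic stationary distribution in this class is ballistic.

The main question we leave open is whether the range from the empty profile is sublinear in $d=1,2$. For $d=1$ this is the statement $X_t/t\to0$, conjectured in \cite{DR} for odd repulsive $f$ and proved in \cite{TTV} for $\pi$-almost every initial profile. Our results show that, for positive definite $V$, this law of large numbers is equivalent to \eqref{equil}. They do not establish it.

On compact manifolds, interactions of finite rank were treated by Bena\"\i m and Gauthier \cite{BG}, with rates in \cite{Lo}. For infinite rank on the circle, a Gaussian stationary distribution was constructed in \cite{BCG}, where uniqueness was left open; see also the discussion of metadynamics in \cite{JLZ}. Several of our tools are classical. The comparison of forward and backward path densities goes back to \cite{Fo} and underlies the fluctuation relations of \cite{LS}. A related reversal symmetry of the stationary polymer is used in \cite{TTV}. Deducing local equilibrium from small entropy production is the strategy of \cite{GPV}, and our count of smooth fields is of the type in \cite{KT}. The new point is that the count replaces the usual assumption of finite initial entropy, which fails for a deterministic profile.

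Constants $c,C$ may change from line to line. We use the notation
$$b_t=\eta_t(0),\qquad D_T=\int_0^T\dv\eta_t(0)\,dt,\qquad Z_T=\exp\Big(\int_0^Tb_t\cdot dB_t+\frac12\int_0^T|b_t|^2dt\Big).$$

\section{Time reversal}\label{s:rev}

In this section and the next, $h_0$ is any smooth function for which the solution of \eqref{sde} does not explode. The drift is a non-anticipating functional that is bounded along each continuous path on $[0,T]$. By the Girsanov theorem \cite[Chapter 7]{LiS}, the law of $X$ on $[0,T]$ is equivalent to Wiener measure $\mathbb W$, with density $Z_T$.

Let $\psi:\R^d\to\R^n$ be bounded and continuous. For $\kappa\in\R^n$ we attach to $X$ the inert variable
$$K^\kappa_t=\kappa+\int_0^t\psi(X_s)\,ds .$$

\begin{lemma}\label{L:rev}
Let $\beta:\R^d\times\R^n\to\R^d$ be smooth, let $T>1$, and put
$$I^\kappa=\int_1^T\Big(\dv_x\beta(X_t,K^\kappa_t)+|\beta(X_t,K^\kappa_t)+b_t|^2\Big)dt .$$
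For any probability densities $p$ on $\R^n$ and $q$ on $\R^d\times\R^n$,
$$\E\int_{\R^n}\Big(\frac{p(\kappa)\,q(X_T,K^\kappa_T)}{Z_1}\Big)^{1/2}e^{-I^\kappa/2}\,d\kappa\le1 .$$
\end{lemma}

\begin{proof}
We omit the arguments $(X_t,K_t^\kappa)$ of $\beta$. Set
$$N^\kappa=\exp\Big(-\int_1^T\beta\cdot dX_t-\int_1^T\big(\dv_x\beta+\tfrac12|\beta|^2\big)dt\Big).$$
We first show that
\begin{equation}\label{back}
\E\int\frac{q(X_T,K_T^\kappa)N^\kappa}{Z_T}\,d\kappa=\E_{\mathbb W}\int q(X_T,K_T^\kappa)N^\kappa\,d\kappa\le1 .
\end{equation}
For a fixed path, $\kappa\mapsto K_1^\kappa$ is a translation. Under $\mathbb W$ the density of $X_1$ is at most 1. So the middle term is at most the integral of $qN$ under the $\sigma$-finite measure $\mathbf m$ for which $(X_1,K_1)$ has Lebesgue distribution and $X_{1+\cdot}-X_1$ is an independent Brownian motion.

Let $X'_s=X_{T-s}$ and $K'_s=K_{T-s}$ for $0\le s\le T-1$. For fixed increments of the path, the map $(X_1,K_1)\mapsto(X_T,K_T)$ is a shear followed by a translation, so it preserves Lebesgue measure. Hence, under $\mathbf m$, the pair $(X'_0,K'_0)$ has Lebesgue distribution and $X'-X'_0$ is an independent Brownian motion. Moreover, $K'_s=K'_0-\int_0^s\psi(X'_r)dr$ is adapted to the reversed process. Comparing left and right endpoint Riemann sums, and using that $K$ has finite variation, we get
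$$\int_0^{T-1}\beta(X'_s,K'_s)\cdot dX'_s=-\int_1^T\beta\cdot dX_t-\int_1^T\dv_x\beta\,dt\qquad\mathbf m\text{-a.e.}$$
Thus $N$ is a stochastic exponential for the reversed Brownian motion, and its expectation given $(X'_0,K'_0)$ is at most 1. Integration against $q$ proves \eqref{back}.

The forward stochastic exponential
$$M^\kappa=\exp\Big(\int_1^T(\beta+b_t)\cdot dB_t-\frac12\int_1^T|\beta+b_t|^2dt\Big)$$
satisfies $\E\int p(\kappa)M^\kappa d\kappa\le1$. Substituting $dX_t=dB_t+b_tdt$ gives $M^\kappa N^\kappa/Z_T=e^{-I^\kappa}/Z_1$. The lemma now follows from \eqref{back} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Translation invariance}\label{s:trans}

Let $\TT$ be the class of functions on $\Omega$ of the form
$$\Psi(\eta)=\varphi\Big(\int\phi_1(\eta(x))\mu_1(dx),\dots,\int\phi_m(\eta(x))\mu_m(dx)\Big).$$
Here $\varphi$ is smooth, the $\phi_i:\R^d\to\R$ are smooth and bounded with bounded gradients, and the $\mu_i$ are finite signed measures with compact support. The class $\TT$ is an algebra, is stable under translations, and determines probability measures on $\Omega$. Each $\Psi\in\TT$ is bounded, is Lipschitz for the supremum norm on some ball, and makes sense for all continuous vector fields.

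\begin{proposition}\label{P:key}
Let $\Psi\in\TT$, $y\in\R^d$ and $\Theta_T=\int_0^T\big(\Psi(\tau_y\eta_t)-\Psi(\eta_t)\big)dt$. There is $C=C(d,V,\Psi,y)$, not depending on $h_0$, such that the following holds for all $\theta\in[-1,1]$, $\delta\in(0,1)$ and $T>1$. With probability at least $1-e^{-\delta T/2}$,
\begin{equation}\label{key}
\theta\,\Theta_T\ge D_T-D_1-\log Z_1-C(\theta^2+\delta)T-C\delta^{-1/2}\big(R_T+\sqrt{R_TT}\big).
\end{equation}
\end{proposition}

\begin{proof}
We apply Lemma \ref{L:rev} to countably many finite dimensional approximations of $F_t$, and then select one that fits the path.

\medskip\noindent{\it Step 1.} We expand the field in local modes. Take $\vartheta\in C_c^\infty((-1,1)^d)$ with $\sum_z\vartheta(\cdot-z)^2=1$. Let $e_k$, $k\in\Z^d$, be the real trigonometric orthonormal basis of $L^2([-1,1]^d)$, where $e_k$ has frequencies $\pi|k_i|$. Put $e_{z,k}=(\vartheta e_k)(\cdot-z)$ and
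$$\psi_{z,k}(x)=\int f(x'-x)\,e_{z,k}(x')\,dx'\in\R^d .$$
Expanding $\vartheta(\cdot-z)(f*\ell_t)$ in a Fourier series gives
$$F_t=F_0+\sum_{z,k}e_{z,k}\int_0^t\psi_{z,k}(X_s)\,ds .$$
Since $f$ is a Schwartz function, integration by parts yields
\begin{equation}\label{decay}
|\psi_{z,k}(x)|\le C(1+|z-x|)^{-d-1}(1+|k|)^{-4d-1},\qquad\|e_{z,k}\|_{C^1}\le C(1+|k|).
\end{equation}

\medskip\noindent{\it Step 2.} A \emph{scheme} $j$ consists of a finite set $A\subset\Z^d$, containing 0 and connected for steps of length 1 in the maximum norm, together with integers $m_z\ge1$ for $z\in A$. There are at most $C^n$ such sets with $n$ points. So if $C_0$ is large, the weights
$$w_j=C_0^{-|A|}\prod_{z\in A}m_z^{-2}$$
have sum at most 1.

Given a scheme, put $N_z=(m_z/\delta)^{1/(3d)}$ and keep the indices $(z,k)$ with $z\in A$ and $|k|\le N_z$. Let $\psi$ be the vector of the corresponding $\psi_{z,k}$. For a coefficient vector $c=(c_{z,k})$ define
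$$F^c=F_0+\sum c_{z,k}e_{z,k},\qquad\beta(x,c)=-F^c(x)+\theta y\int_0^1\Psi(\tau_{x+sy}F^c)\,ds .$$
Then
\begin{equation}\label{divbeta}
\dv_x\beta(x,c)=-\dv F^c(x)+\theta\big(\Psi(\tau_{x+y}F^c)-\Psi(\tau_xF^c)\big).
\end{equation}
Let $p_j$ be uniform on the box in which each coordinate of $c_{z,k}$ has modulus at most $\delta N_z^{-d-1}$. Let $q_j$ be uniform on the product of $\bigcup_{z\in A}Q_z$ with the box in which each coordinate of $c_{z,k}$ has modulus at most $C_1m_z$, where $C_1$ is a large constant. Write $v_j$ and $v'_j$ for the volumes of these two sets. Then
\begin{equation}\label{cost}
\log\frac{v'_j}{v_jw_j^2}\le C\sum_{z\in A}N_z^d\log\frac{2m_z}\delta\le C\delta^{-1/2}\sum_{z\in A}\sqrt{m_z}.
\end{equation}
Let $S_j$ be the $d\kappa$-integral in Lemma \ref{L:rev} for these choices. By that lemma and Markov's inequality, with probability at least $1-e^{-\delta T/2}$,
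\begin{equation}\label{allj}
w_jS_j\le e^{\delta T/2}\qquad\text{for every scheme }j.
\end{equation}

\medskip\noindent{\it Step 3.} Choose an integer $r$ so that $\Psi(\tau_{sy}\eta)$, $0\le s\le1$, depends only on $\eta$ in the ball of radius $r$. Given the path, let $A$ consist of the lattice points within maximum-norm distance $r+2$ of the center of a visited cube, and let
$$m_z=\Big\lceil\int_0^T(1+|z-X_s|)^{-d-1}ds\Big\rceil .$$
This is a scheme $j$ with $|A|\le CR_T$ and $\sum_{z\in A}m_z\le|A|+CT$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{sqrtm}
\sum_{z\in A}\sqrt{m_z}\le C\big(R_T+\sqrt{R_TT}\big).
\end{equation}

Let $\kappa$ lie in the support of $p_j$. By \eqref{decay}, $q_j(X_T,K_T^\kappa)=1/v'_j$ if $C_1$ was chosen large enough. Within distance $r$ of the path, only terms with $z\in A$ contribute to $F_t$, and at each point only boundedly many $z$ do. For each $z$, the discarded modes have $C^1$ norm at most $Cm_zN_z^{-3d}=C\delta$. The terms coming from $\kappa$ have $C^1$ norm at most $C\delta$ as well. Therefore $F^{K^\kappa_t}$ and $F_t$ differ by at most $C\delta$ in $C^1$ on the ball of radius $r$ about $X_t$, for every $t\le T$.

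It follows that $|\beta+b_t|\le C(|\theta|+\delta)$ and, by \eqref{divbeta},
$$I^\kappa\le I:=\theta\,\Theta_T-(D_T-D_1)+C(\theta^2+\delta)T+C .$$
Consequently $S_j\ge(v_j/v'_j)^{1/2}Z_1^{-1/2}e^{-I/2}$. On the event \eqref{allj} this gives
$$I\ge-\delta T-\log Z_1-\log\frac{v'_j}{v_jw_j^2}.$$
Now \eqref{key} follows from \eqref{cost}, \eqref{sqrtm} and $R_T\ge1$.
\end{proof}

\section{Identification of the limit}\label{s:ident}

We first record the action of the generator on spatially averaged test functions. For $\Psi\in\TT$ and $u\in C_c^\infty(\R^d)$, let $\Xi(\eta)=\int u(y)\Psi(\tau_{-y}\eta)\,dy$. Then $\Xi(\eta_t)=\int u(X_t-x)\Psi(\tau_xF_t)\,dx$. By It\^o's formula,
\begin{equation}\label{ito}
\Xi(\eta_T)-\Xi(\eta_0)-\int_0^T\GG\Xi(\eta_t)\,dt
\end{equation}
is a Brownian integral with bounded integrand, where
\begin{equation}\label{gen}
\GG\Xi(\eta)=\int\Big[\big(\tfrac12\Delta u(y)+\eta(0)\cdot\nabla u(y)\big)\Psi(\tau_{-y}\eta)+u(y)\frac d{ds}\Big|_{s=0}\Psi\big(\tau_{-y}(\eta+sf)\big)\Big]dy .
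\end{equation}
Note that $|\GG\Xi(\eta)|\le C(1+|\eta(0)|)$.

In this section $\eta^n$ is a sequence of random elements of $\Omega$ with $\sup_n\E|\eta^n(0)|^2<\infty$. We consider three conditions.
\begin{itemize}
\item[(A)] $\E[\Psi(\tau_y\eta^n)-\Psi(\eta^n)]\to0$ for all $\Psi\in\TT$ and $y\in\R^d$.
\item[(B)] $\E[\GG\Xi(\eta^n)]\to0$ for all $\Xi$ as above.
\item[(C)] $\limsup_n\E|\eta^n(0)|^2\le V(0)$.
\end{itemize}
We have no moment bounds away from the origin, so we truncate. Let $\chi\in C_c^\infty(\R^d;\R^d)$ satisfy $|\chi(v)|\le|v|$, with $\chi(v)=v$ for $|v|\le1$. For $M\ge1$ put $\chi_M(v)=M\chi(v/M)$ and $\zeta(x)=\chi_M(\eta^n(x))$. Condition (A), applied to a smooth cutoff function, gives
\begin{equation}\label{tail}
\limsup_n\P(|\eta^n(x)|>M)\le\limsup_n\P(|\eta^n(0)|>M/2)\le CM^{-2}\qquad\text{for every }x .
\end{equation}
Finally, set
$$\sigma^2(u)=\int\nabla u\cdot(V*\nabla u)\,dx=\frac1{(2\pi)^d}\int|k|^2\,\wh V\,|\wh u|^2\,dk .$$

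\begin{lemma}\label{L:stein}
Assume (A) and (B). For every real $u\in C_c^\infty(\R^d)$ there is $C$ such that, for all $M\ge1$,
$$\limsup_n\Big|\E\exp\Big(i\int\zeta\cdot\nabla u\,dx\Big)-e^{-\sigma^2(u)/2}\Big|\le\frac CM .$$
\end{lemma}

\begin{proof}
Let $Y(\eta)=\int\chi_M(\eta(x))\cdot\nabla u(x)\,dx$. For $\lambda\in[0,1]$ let $\Psi=e^{i\lambda Y}$ and $\Phi_n(\lambda)=\E\Psi(\eta^n)$. We apply (B) to the real and imaginary parts of $\Psi$, with the same function $u$, and evaluate the three terms of \eqref{gen}. The errors $O(1/M)$ below are uniform in $\lambda$, and $o(1)$ refers to $n\to\infty$.

By (A) and bounded convergence, the first term has expectation $\frac12\Phi_n(\lambda)\int\Delta u+o(1)=o(1)$.

In the second term, replacing $\eta^n(0)$ by $\zeta(0)$ costs $O(1/M)$. By (A),
$$\E[\zeta(0)\Psi(\tau_{-y}\eta^n)]=\E[\zeta(y)\Psi(\eta^n)]+o(1).$$
So the second term has expectation $\E[Ye^{i\lambda Y}]+O(1/M)+o(1)$.

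The third term is
$$i\lambda\iint u(y)\,\Psi(\tau_{-y}\eta^n)\,\nabla u(x)\cdot\chi_M'(\eta^n(x-y))f(x-y)\,dx\,dy .$$
The Jacobian matrix $\chi'_M(v)$ is bounded uniformly in $M$, and is the identity for $|v|\le M$. Also $\int\nabla u\cdot(f*u)\,dx=-\sigma^2(u)$. By \eqref{tail} and (A), the expectation of this term is $-i\lambda\sigma^2(u)\Phi_n(\lambda)+O(1/M)+o(1)$.

Since $\Phi_n'(\lambda)=i\E[Ye^{i\lambda Y}]$, we conclude that
$$\limsup_n\big|\Phi_n'(\lambda)+\lambda\sigma^2(u)\Phi_n(\lambda)\big|\le C/M .$$
For fixed $M$ these functions are uniformly bounded. Multiply by $e^{\lambda^2\sigma^2(u)/2}$, integrate over $[0,1]$ and use Fatou's lemma.
\end{proof}

The lemma concerns only the divergence of the field. To recover the field itself we use an approximate projection onto gradients. Let $\rho$ be a smooth radial probability density with compact support and $\wh\rho\ge0$, and write $\rho_s=s^{-d}\rho(\cdot/s)$. Let $g=g_{s,r}$ be the convolution of $\rho_s-\rho_r*\rho_s$ with the fundamental solution of $-\Delta$. It is smooth and even, and it has compact support by the mean value property. Define
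$$Pw=-\nabla\dv(g*w).$$
The symbol of $P$ is $a(k)\,kk^{\mathsf T}/|k|^2$, where
$$a(k)=\wh\rho(sk)\big(1-\wh\rho(rk)\big)\in[0,1].$$
We have $a(k)\to1$ for $k\ne0$ as $s\to0$ and $r\to\infty$. For points $x_i$ and vectors $\xi_i$,
\begin{equation}\label{Pu}
\sum_i\xi_i\cdot Pw(x_i)=\int w\cdot\nabla u\,dx,\qquad u=-\sum_i\xi_i\cdot\nabla g(\cdot-x_i),
\end{equation}
and
\begin{equation}\label{varu}
\sigma^2(u)=\frac1{(2\pi)^d}\int a(k)^2\Big|\sum_i(\xi_i\cdot k)e^{ik\cdot x_i}\Big|^2\frac{\wh V(k)}{|k|^2}\,dk .
\end{equation}
As $s\to0$ and $r\to\infty$, this tends to the variance of $\sum_i\xi_i\cdot\eta(x_i)$ under $\pi$.

\begin{proposition}\label{P:ident}
Under (A), (B) and (C), the finite dimensional distributions of $\eta^n$ converge to those of $\pi$.
\end{proposition}

\begin{proof}
The eigenvalues of the symbol of $P$ lie in $[0,1]$, so $\|w-Pw\|_2^2+\|Pw\|_2^2\le\|w\|_2^2$ for every $w\in L^2$. Suppose $g$ is supported in the ball of radius $r_0$. Taking for $w$ the restriction of $\zeta$ to a ball, we obtain
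$$\int_{|x|\le N-r_0}\big(|\zeta-P\zeta|^2+|P\zeta|^2\big)dx\le\int_{|x|\le N}|\zeta|^2dx .$$
The integrands are translates of functions in $\TT$. Take expectations, let $n\to\infty$ using (A) and (C), divide by the volume, and let $N\to\infty$. This gives
$$\limsup_n\E\big[|\zeta(0)-P\zeta(0)|^2+|P\zeta(0)|^2\big]\le V(0).$$
By Lemma \ref{L:stein} and \eqref{Pu}, each coordinate of $P\zeta(0)$ becomes Gaussian as $n\to\infty$ and then $M\to\infty$. Second moments are lower semicontinuous, so \eqref{varu} implies
$$\liminf_M\liminf_n\E|P\zeta(0)|^2\ge(2\pi)^{-d}\int a^2\,\wh V\,dk .$$
Using (A) once more, we get for every $x$
$$\limsup_M\limsup_n\E|\zeta(x)-P\zeta(x)|^2\le\eps_{s,r}:=(2\pi)^{-d}\int(1-a^2)\wh V\,dk .$$
Combine this with \eqref{tail} and Lemma \ref{L:stein}, and let $M\to\infty$. With $u$ as in \eqref{Pu},
$$\limsup_n\Big|\E\exp\Big(i\sum_i\xi_i\cdot\eta^n(x_i)\Big)-e^{-\sigma^2(u)/2}\Big|\le\eps_{s,r}^{1/2}\sum_i|\xi_i| .$$
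Letting $s\to0$ and $r\to\infty$ completes the proof.
\end{proof}

\section{Convergence to equilibrium}\label{s:conv}

\begin{assumption}\label{ass}
Either $h_0=0$, or all of the following hold:
\begin{itemize}
\item[(a)] $\wh V(k)>0$ for every $k$;
\item[(b)] $h_0$ is smooth, has bounded second and third derivatives, and $h_0(x)\ge-C(1+|x|)$;
\item[(c)] the average of $\Delta h_0$ over a ball of radius $r$ tends to 0 as $r\to\infty$, uniformly in the center.
\end{itemize}
\end{assumption}

Conditions (b) and (c) hold for every smooth function with bounded derivatives of orders one to three, by the divergence theorem. They continue to hold after adding $c(1+|x|^2)^{\gamma/2}$ with $c>0$ and $\gamma<2$. Under Assumption \ref{ass}, which is in force throughout this section, $F_0$ is Lipschitz and there is no explosion.

The next lemma supplies the lower bound on $D_T$ required in \eqref{key}, and the exact constant required in (C).

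\begin{lemma}\label{L:energy}
For each $\alpha\in(0,\frac12)$ there is $C_\alpha$ such that, for all $T>1$,
\begin{equation}\label{Dlow}
D_T\ge-\alpha T-C_\alpha R_T ,
\end{equation}
and, with probability at least $1-e^{-2\alpha^2T}$,
\begin{equation}\label{bsq}
(1-\alpha)\int_0^T|b_t|^2dt\le(V(0)+3\alpha)T+C_\alpha R_T .
\end{equation}
In addition, $\limsup_{T\to\infty}T^{-1}\int_0^T|b_t|^2dt<\infty$ almost surely.
\end{lemma}

\begin{proof}
Write $\ell=\ell_T$ and
$$\EE=-\iint\Delta V(x-y)\,\ell(dx)\ell(dy)=(2\pi)^{-d}\int|k|^2\,\wh V\,|\wh\ell\,|^2dk\ge0 .$$
Since $\Delta V$ is even,
\begin{equation}\label{DE}
D_T=\tfrac12\EE-\int\Delta h_0\,d\ell .
\end{equation}
We claim that
\begin{equation}\label{cross}
\Big|\int\Delta h_0\,d\ell\Big|\le\tfrac14\EE+\alpha T+C_\alpha R_T ,
\end{equation}
which implies \eqref{Dlow}. For $h_0=0$ there is nothing to prove.

Otherwise, take a real even Schwartz function $\omega$ such that $\wh\omega$ has compact support and equals 1 near the origin, and put $\omega_s=s^{-d}\omega(\cdot/s)$. As $\Delta h_0$ is Lipschitz, $\omega_s*\Delta h_0\to\Delta h_0$ uniformly as $s\to0$. Also $\omega_r*\Delta h_0\to0$ uniformly as $r\to\infty$. This follows from (c), because averaging $\omega_r$ over a fixed ball changes it by $o(1)$ in $L^1$. Fix $s$ and $r$ so that $(\omega_s-\omega_r)*\Delta h_0$ is within $\alpha/2$ of $\Delta h_0$.

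The Fourier transform of $\omega_s-\omega_r$ has compact support away from 0. By (a), $\omega_s-\omega_r=\Delta V*\gamma$ for a Schwartz function $\gamma$. Hence
$$\Big|\int\Delta h_0\,d\ell\Big|\le\frac{\alpha T}2+\|\gamma*\Delta h_0\|_\infty\,\|\Delta V*\ell\|_1 .$$
By Plancherel's theorem, $\|\Delta V*\ell\|_2^2\le C\EE$. For $N\ge1$, the $N$-neighborhood of the path has volume at most $CN^dR_T$. Splitting the $L^1$ norm accordingly,
$$\|\Delta V*\ell\|_1\le C(N^dR_T\,\EE)^{1/2}+T\int_{|x|>N}|\Delta V|\,dx .$$
Taking $N$ large and using Young's inequality gives \eqref{cross}.

Next let $H_t=(h_0+V*\ell_t)(X_t)$. It\^o's formula gives
\begin{equation}\label{sumrule}
\int_0^T|b_t|^2dt=V(0)T-(H_T-H_0)-\tfrac12D_T-\int_0^Tb_t\cdot dB_t .
\end{equation}
By the Cauchy--Schwarz inequality in Fourier space, $\|\nabla V*\ell\|_\infty^2\le V(0)\EE$. Comparing $V*\ell$ with its average over a ball of radius $N$, we get
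$$\|V*\ell\|_\infty\le CN^{-d}\|V\|_1T+N\sqrt{V(0)\EE}.$$
Since $|X_T|\le CR_T$, it follows that $H_T-H_0\ge-\frac18\EE-\alpha T-C_\alpha R_T$. By \eqref{DE} and \eqref{cross}, $\frac12D_T\ge\frac18\EE-\alpha T-C_\alpha R_T$. The exponential martingale inequality shows that
$$-\int_0^Tb_t\cdot dB_t\le\alpha\int_0^T|b_t|^2dt+\alpha T$$
with probability at least $1-e^{-2\alpha^2T}$. Inserting these three bounds in \eqref{sumrule} proves \eqref{bsq}.

For the last assertion let $J_T=\int_0^T|b_t|^2dt$. In \eqref{sumrule} use the cruder bounds $D_T\ge-CT$, $\|V*\ell\|_\infty\le V(0)T$ and $|X_T|\le|B_T|+\sqrt{TJ_T}$. The stochastic integral is $o(J_T)+O(1)$ almost surely, so $J_T=O(T)$.
\end{proof}

\begin{theorem}\label{T:main}
Let $\Psi_0(\eta)=\varphi(\eta(x_1),\dots,\eta(x_m))$, where $x_i\in\R^d$ and $\varphi$ is bounded and continuous. For every $\eps_0>0$ there is $\eps>0$ such that, for all $T\ge1/\eps$,
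$$\P\Big(R_T\le\eps T\ \text{ and }\ \Big|\frac1T\int_0^T\Psi_0(\eta_t)\,dt-\int\Psi_0\,d\pi\Big|>\eps_0\Big)\le e^{-\eps T}.$$
\end{theorem}

\begin{proof}
Suppose not. After changing the sign of $\Psi_0$ if necessary, there are $T_n\to\infty$, $\eps_n\to0$ and events $E_n$ with $\P(E_n)\ge\frac12e^{-\eps_nT_n}$ on which
\begin{equation}\label{bad}
R_{T_n}\le\eps_nT_n,\qquad\frac1{T_n}\int_0^{T_n}\Psi_0(\eta_t)\,dt>\int\Psi_0\,d\pi+\eps_0 .
\end{equation}
Any events of probability at most $Ce^{-cT_n}$, with $c>0$ fixed, have conditional probability tending to 0 given $E_n$.

By \eqref{bsq} and a diagonal choice of $\alpha$, we may remove from $E_n$ a part of vanishing conditional probability so that $T_n^{-1}\int_0^{T_n}|b_t|^2dt\le V(0)+o(1)$ on what remains, with a deterministic error term. Let $\eta^n$ be $\eta_t$ under $\P(\,\cdot\mid E_n)$, with $t$ independent and uniform on $[0,T_n]$. Then (C) holds.

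By \eqref{ito}, for each $\alpha>0$,
$$\P\Big(\Big|\int_0^T\GG\Xi(\eta_t)dt\Big|>\alpha T\Big)\le Ce^{-cT}.$$
The time averages of $|\GG\Xi(\eta_t)|$ are uniformly bounded on $E_n$. So (B) holds.

To check (A), note that $|D_1|\le C$. Gronwall's inequality gives $\sup_{t\le1}|b_t|\le C(1+\sup_{t\le1}|B_t|)$. Now $\log Z_1$ is the sum of $\int_0^1|b_t|^2dt$ and the logarithm of a stochastic exponential, so $\P(\log Z_1>x)\le Ce^{-cx}$. Fix $\theta\in(0,\frac12)$. Apply \eqref{key} with $\pm\theta$ and $\delta=\theta^2$, and apply \eqref{Dlow} with $\alpha=\theta^2$. Outside an event of probability at most $Ce^{-c_\theta T}$,
$$|\Theta_T|\le C\theta T+C_\theta\big(R_T+\sqrt{R_TT}\big).$$
Since $|\Theta_T|/T$ is bounded, $\limsup_n|\E[\Psi(\tau_y\eta^n)-\Psi(\eta^n)]|\le C\theta$. Letting $\theta\to0$ gives (A).

Proposition \ref{P:ident} now yields $\E\Psi_0(\eta^n)\to\int\Psi_0\,d\pi$, which contradicts \eqref{bad}.
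\end{proof}

We will need a criterion for sublinear range. The time already spent near the current position is measured by
$$\Lambda_t=\int_0^t(1+|X_t-X_s|)^{-d-1}ds .$$

\begin{lemma}\label{L:range}
Almost surely, if $\{t:\Lambda_t\le J\}$ has density zero for every $J$, then $R_T/T\to0$.
\end{lemma}

\begin{proof}
The number $N_n$ of cubes visited during $[n,n+1]$ satisfies
$$N_n\le C\Big(1+\int_n^{n+1}|b_t|\,dt\Big)\Big(1+\sup_{n\le t\le n+1}|B_t-B_n|\Big)^d .$$
By Lemma \ref{L:energy} and the inequality $(xy)^{3/2}\le x^2+y^6$, the averages of $N_n^{3/2}$ are almost surely bounded, say by $C'$. Hence the intervals with $N_n>N$ contribute at most $C'N^{-1/2}(T+1)$ to $R_T$. Those with $N_n\le N$ on which $\Lambda_t\le J$ throughout contribute $o(T)$.

Every cube visited during one of the remaining intervals lies within distance $CN$ of a point $z\in\Z^d$ with $\int_0^{T+1}(1+|z-X_s|)^{-d-1}ds\ge cJ$. There are at most $CT/J$ such points. Thus
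$$\limsup_{T\to\infty}R_T/T\le C'N^{-1/2}+CN^d/J .$$
Let $J\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{theorem}\label{T:as}
Under Assumption \ref{ass}, the following statements hold almost surely.
\begin{itemize}
\item[(i)] If $R_T/T\to0$, the trajectory equilibrates.
\item[(ii)] If $d=1$, the trajectory equilibrates if and only if $X_T/T\to0$.
\item[(iii)] If $h_0=0$ and $V$ has compact support, the trajectory equilibrates if and only if $R_T/T\to0$.
\item[(iv)] If $|\nabla h_0(x)|\to\infty$ as $|x|\to\infty$, the trajectory equilibrates.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Apply Theorem \ref{T:main} and the Borel--Cantelli lemma along integer times, for a countable convergence determining family of functions $\Psi_0$.

(ii) On the line, $X_T/T\to0$ implies $R_T/T\to0$. Conversely, suppose the trajectory equilibrates. The empirical distribution of $b_t$ converges to a centered Gaussian law and has bounded second moments by Lemma \ref{L:energy}. So its mean $(X_T-B_T)/T$ tends to 0.

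(iii) Suppose the trajectory equilibrates. If $\Lambda_t\le J$, then on the unit ball $\eta_t=f*\mu$ for a positive measure $\mu$ of mass at most $CJ$. Take distinct rational points $x_1,\dots,x_m$ in this ball, and let $\Sigma$ be the covariance matrix of $(\eta(x_i))_{i\le m}$ under $\pi$. It is nonsingular, because $\sum_i(\xi_i\cdot k)e^{ik\cdot x_i}$ cannot vanish on an open set unless all $\xi_i=0$. The Cauchy--Schwarz inequality in Fourier space gives
$$\Big|\sum_i\xi_i\cdot f(x_i-y)\Big|^2\le|\Delta V(0)|\;\xi^{\mathsf T}\Sigma\,\xi\qquad\text{for all }y\text{ and }\xi .$$
So whenever $\Lambda_t\le J$, the vector $(\eta_t(x_i))_{i\le m}$ lies in the closed ellipsoid $\{v:v^{\mathsf T}\Sigma^{-1}v\le CJ^2\}$, where $C$ does not depend on $m$. The $\pi$-measure of this ellipsoid is the probability that a chi-square variable with $md$ degrees of freedom is at most $CJ^2$. It tends to 0 as $m\to\infty$. Hence $\{t:\Lambda_t\le J\}$ has density zero, and Lemma \ref{L:range} applies.

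(iv) We have $|f*\ell_t(X_t)|\le C\Lambda_t$. If $\Lambda_t\le J$ and $|b_t|\le N$, then $|\nabla h_0(X_t)|\le N+CJ$, so $X_t$ lies in a fixed bounded set. The total time spent in a bounded set while $\Lambda_t\le J$ is finite. The upper density of $\{t:|b_t|>N\}$ tends to 0 as $N\to\infty$, by Lemma \ref{L:energy}. Thus $\{t:\Lambda_t\le J\}$ has density zero, and we conclude by Lemma \ref{L:range} and (i).
\end{proof}

The polymer on the torus of integer side $L\ge3$ is defined by \eqref{sde} with $V$ replaced by $V_L=\sum_{z\in\Z^d}V(\cdot+Lz)$. Let $\eta^L_t$ be its field seen from the particle, started from $h_0=0$.

\begin{theorem}\label{T:torus}
Let $\Psi_0$ be as in Theorem \ref{T:main}. If $L\to\infty$ and $T/L^d\to\infty$, then
$$\frac1T\int_0^T\Psi_0(\eta^L_t)\,dt\longrightarrow\int\Psi_0\,d\pi\qquad\text{in probability.}$$
\end{theorem}

\begin{proof}
Lemma \ref{L:rev} holds for periodic $\psi$ and $\beta$, with $X$ taken modulo $L$, since the heat kernel of the torus at time 1 is also at most 1. In Proposition \ref{P:key} take $A=(\Z/L\Z)^d$ and use the distance on the torus. The bounds \eqref{decay} are uniform in $L$, so \eqref{key} holds with $L^d$ in place of $R_T$.

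The Fourier coefficients of $V_L$ are nonnegative. Therefore $D_T=\EE/2\ge0$ and $\|\nabla V_L*\ell\|_\infty^2\le V_L(0)\EE$. The proof of \eqref{bsq} applies as soon as the torus contains the averaging ball. It gives \eqref{bsq} with $V_L(0)$ in place of $V(0)$ and $L^d$ in place of $R_T$.

Finally, $V_L(0)\to V(0)$ and $f_L=-\nabla V_L\to f$ locally uniformly. So replacing $f_L$ by $f$ changes \eqref{gen} by $o(1)$, uniformly in $\eta$. The proof of Theorem \ref{T:main} now applies along any sequence $(L_n,T_n)$ with $L_n\to\infty$ and $T_n/L_n^d\to\infty$.
\end{proof}

\section{Uniqueness of the stationary distribution}\label{s:uniq}

A probability measure $\nu$ on $\Omega$ is \emph{stationary} if, when $\eta_0$ has law $\nu$ and is independent of $B$, the solution of \eqref{sde} does not explode and $\eta_t$ has law $\nu$ for all $t$. The process $\eta$ and the increments of $X$ are then jointly stationary. We call $\nu$ \emph{tempered} if $\int|\partial^\alpha\eta(x)|^p\,\nu(d\eta)$ grows at most polynomially in $x$, for every multi-index $\alpha$ and every $p\ge1$. We assume no translation invariance, ergodicity or absolute continuity.

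\begin{theorem}\label{T:uniq}
Suppose that $\wh V>0$ everywhere. If $\nu$ is a tempered stationary distribution under which $R_T/T\to0$ almost surely, then $\nu=\pi$.
\end{theorem}

\begin{proof}
{\it Step 1.} We show that $D_T/T\to0$ almost surely. By the Sobolev inequality, the field and its derivatives almost surely have polynomial growth, which justifies the convolutions below.

Let $\omega$ be a real even Schwartz function with $\wh\omega$ of compact support and $\wh\omega(0)=1$. Put
$$D^\omega_T=\int_0^T(\omega*\dv\eta_t)(0)\,dt .$$
By rescaling $\omega$ we can make $\int|\dv\eta(0)-(\omega*\dv\eta)(0)|\,d\nu$ as small as we wish. In view of the ergodic theorem, it is enough to prove $D_T^\omega/T\to0$.

Write $\omega=V*\gamma$ with $\gamma$ an even Schwartz function, and define local energies
$$\EE_z(t)=\int_{Q_z}F_t\cdot(\gamma*F_t)\,dx .$$
Since $\gamma*f=-\nabla\omega$, we have $\sum_z\EE_z'(t)=2(\omega*\dv\eta_t)(0)$. Call $z$ \emph{active} at time $t$ if $Q_z$ is within distance $r$ of $X_t$. The sum of $|\EE'_z(t)|$ over inactive $z$ is at most
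$$G_r(\eta_t):=\int_{|x|\ge r}\big(|f|\,|\gamma*\eta_t|+|\gamma*f|\,|\eta_t|\big)dx ,$$
and $\int G_r\,d\nu\to0$ as $r\to\infty$. Let $A_T$ be the set of $z$ that are active at some time in $[0,T]$, and let $t_z$ and $t'_z$ be the first and last such times. Then $|A_T|\le C_rR_T$ and
\begin{equation}\label{firstlast}
2|D_T^\omega|\le\int_0^TG_r(\eta_t)\,dt+\sum_{z\in A_T}\big(|\EE_z(t_z)|+|\EE_z(t'_z)|\big).
\end{equation}
Let $W_n=\sup_{n\le t\le n+1}|X_t-X_n|$. The terms of the last sum whose time argument lies in $[n,n+1]$ add up to at most $2Y_n$, where
$$Y_n=\int_{|x|\le r+\sqrt d+W_n}\big(|\eta_n(x)|+\|f\|_\infty\big)\big(|\gamma*\eta_n(x)|+\|\gamma*f\|_\infty\big)dx .$$
The sequence $Y_n$ is stationary. It is integrable by H\"older's inequality, because $\nu$ is tempered and $W_0$ has all moments. At most $2|A_T|$ values of $n$ occur. So for any $N$, the sum in \eqref{firstlast} is at most
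$$4N|A_T|+2\sum_{n\le T}Y_n\mathbf 1_{\{Y_n>N\}} .$$
Divide by $T$, apply the ergodic theorem, and let $N\to\infty$ and then $r\to\infty$. This proves the claim.

\medskip\noindent{\it Step 2.} We show that $\nu$ is translation invariant. The bounded averages $\Theta_T/T$ converge almost surely to a random variable $\overline\Theta$. Apply Proposition \ref{P:key} conditionally on $\eta_0$, divide by $T$ and use Step 1. For all $\theta$ and $\delta$ we get
$$\theta\,\overline\Theta\ge-C(\theta^2+\delta)\qquad\text{almost surely.}$$
Hence $\overline\Theta=0$. Taking expectations, $\int\Psi\circ\tau_y\,d\nu=\int\Psi\,d\nu$ for all $\Psi\in\TT$ and all $y$.

\medskip\noindent{\it Step 3.} The constant sequence $\eta^n$ with law $\nu$ satisfies (A) by Step 2, and (B) by \eqref{ito}. Letting $M\to\infty$ in Lemma \ref{L:stein} shows that $\int\eta\cdot\nabla u\,dx$ is centered Gaussian with variance $\sigma^2(u)$.

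Since $\eta$ is a gradient, $P\eta=\rho_s*\eta-\rho_r*\rho_s*\eta$. Let $U=U(\eta)$ be the orthogonal projection of $\eta(0)$ onto the translation invariant functions in $L^2(\nu)$. By the spectral theorem, $\rho_r*\eta(0)\to U$ and $P\eta(x)\to\eta(x)-U$ in $L^2(\nu)$ as $s\to0$ and $r\to\infty$. It follows from \eqref{Pu} and \eqref{varu} that $\eta-U$ has law $\pi$.

\medskip\noindent{\it Step 4.} It remains to show that $U=0$. On the event $\{|X_t|\le N\}$, for $r\ge N$,
$$|\rho_r*\eta_t(0)-\rho_r*\eta_0(0)|\le Ctr^{-d}+CNr^{-d-1}\int_{|x|\le Cr}|\eta_0(x)|\,dx .$$
The right side tends to 0 in $L^1$ as $r\to\infty$. So $U(\eta_t)=U(\eta_0)$ almost surely for each $t$. Therefore
$$\int|U|^2d\nu=\int U\cdot\eta(0)\,d\nu=\E\Big[U(\eta_0)\cdot\frac1T\int_0^Tb_t\,dt\Big].$$
The time average converges in $L^2$ by the ergodic theorem. It equals $(X_T-B_T)/T$, and $|X_T|\le CR_T$, so its limit is 0. Thus $U=0$ and $\nu=\pi$.
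\end{proof}

\begin{corollary}
Let $d=1$ and $\wh V>0$. Then $\pi$ is the only tempered stationary distribution under which $X_T/T\to0$ almost surely. Every other tempered ergodic stationary distribution has nonzero speed. In particular, $\pi$ is the only tempered ergodic stationary distribution invariant under the reflection $\eta\mapsto-\eta(-\,\cdot)$.
\end{corollary}

\begin{proof}
By Theorem 1 and Corollary 1 of \cite{TTV}, $\pi$ is stationary and ergodic and has zero speed. It is clearly tempered. On the line, zero speed implies $R_T/T\to0$, so uniqueness follows from Theorem \ref{T:uniq}. For ergodic $\nu$ the speed is $\int\eta(0)\,d\nu$, and this vanishes if $\nu$ is invariant under reflection.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APP} D. Amit, G. Parisi and L. Peliti, Asymptotic behavior of the ``true'' self-avoiding walk. {\it Phys. Rev. B} {\bf 27} (1983), 1635--1645.

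\bibitem{BBCH} R. F. Bass, K. Burdzy, Z.-Q. Chen and M. Hairer, Stationary distributions for diffusions with inert drift. {\it Probab. Theory Related Fields} {\bf 146} (2010), 1--47.

\bibitem{BCG} M. Bena\"\i m, I. Ciotir and C.-E. Gauthier, Self-repelling diffusions via an infinite dimensional approach. arXiv:1408.6397.

\bibitem{BG} M. Bena\"\i m and C.-E. Gauthier, Self-repelling diffusions on a Riemannian manifold. {\it Probab. Theory Related Fields} {\bf 169} (2017), 63--104.

\bibitem{CG} G. Cannizzaro and H. Giles, An invariance principle for the $2d$ weakly self-repelling Brownian polymer. arXiv:2403.06730.

\bibitem{DR} R. T. Durrett and L. C. G. Rogers, Asymptotic behavior of Brownian polymers. {\it Probab. Theory Related Fields} {\bf 92} (1992), 337--349.

\bibitem{Fo} H. F\"ollmer, An entropy approach to the time reversal of diffusion processes. In {\it Stochastic Differential Systems}, Lecture Notes in Control and Inform. Sci. {\bf 69}, Springer, 1985, 156--163.

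\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions. {\it Comm. Math. Phys.} {\bf 118} (1988), 31--59.

\bibitem{HTV} I. Horv\'ath, B. T\'oth and B. Vet\H o, Diffusive limits for ``true'' (or myopic) self-avoiding random walks and self-repellent Brownian polymers in $d\ge3$. {\it Probab. Theory Related Fields} {\bf 153} (2012), 691--726.

\bibitem{JLZ} B. Jourdain, T. Leli\`evre and P.-A. Zitt, Convergence of metadynamics: discussion of the adiabatic hypothesis. arXiv:1904.08667.

\bibitem{KT} A. N. Kolmogorov and V. M. Tikhomirov, $\eps$-entropy and $\eps$-capacity of sets in function spaces. {\it Uspekhi Mat. Nauk} {\bf 14} (1959), no. 2, 3--86.

\bibitem{LS} J. L. Lebowitz and H. Spohn, A Gallavotti--Cohen-type symmetry in the large deviation functional for stochastic dynamics. {\it J. Stat. Phys.} {\bf 95} (1999), 333--365.

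\bibitem{LiS} R. S. Liptser and A. N. Shiryaev, {\it Statistics of Random Processes I}, 2nd ed. Springer, 2001.

\bibitem{Lo} F. L\"orler, Convergence rates of self-repelling diffusions on Riemannian manifolds. arXiv:2511.23333.

\bibitem{TTV} P. Tarr\`es, B. T\'oth and B. Valk\'o, Diffusivity bounds for 1D Brownian polymers. {\it Ann. Probab.} {\bf 40} (2012), 695--713.

\bibitem{TV} B. T\'oth and B. Valk\'o, Superdiffusive bounds on self-repellent Brownian polymers and diffusion in the curl of the Gaussian free field in $d=2$. {\it J. Stat. Phys.} {\bf 147} (2012), 113--131.

\end{thebibliography}

\end{document}
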